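\documentclass{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rk}{\mathop{\rm rk}}
\newcommand{\dist}{\mathop{\rm dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\begin{document}
\title{The hull of a quasiperiodic pattern as a complement of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cut-and-project patterns with polyhedral atomic surfaces, of any
dimension and codimension. Whenever the cohomology of the continuous hull
is finitely generated, the hull embeds as a shape equivalence in the
complement $T^N\setminus A$ of a finite arrangement of ordinary affine
tori. No matching rules, convexity or rationality are assumed, and the
embedding respects the space group. The dimension $N$ is the smallest
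possible for a manifold containing such a hull. For all canonical
patterns and many others, with no finiteness assumption, the hull is
homeomorphic to the complement in $T^N$ of finitely many open thickened
tori. These results strengthen Kalugin's isomorphism of cohomology rings
and determine the range in which it holds. An example shows that matching
rules alone do not imply it.
\end{abstract}

\section{Introduction}

The translates of a periodic structure form a torus. For a quasicrystal
the place of this torus is taken by the continuous hull $\Omega$, which is
locally the product of a disc and a Cantor set. If the structure is a cut
through a periodic one in $\R^N$, there is an almost one-to-one map
$\mu:\Omega\to T^N$. One would like to read the topology of $\Omega$ from
a finite geometric object in $T^N$.

Kalugin \cite{Kal} proposed such an object for polyhedral patterns with
matching rules. His main statement is that the cohomology ring of $\Omega$
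is that of the complement of an arrangement of thickened affine tori of
codimension two. He asked whether these can always be thinned down to
ordinary tori, which is what his computations need. G\"ahler, Hunton and
Kellendonk \cite{GHK} observed that his argument is one of shape theory.
They described the cohomology groups by an arrangement of tori of any
codimension for the ``rational'' patterns. These have finitely generated
cohomology and satisfy a further assumption, which provides the
arrangement. Finite generation itself was characterized, for almost
canonical patterns, by Forrest, Hunton and Kellendonk \cite{FHK} and by
Julien \cite{Jul}.

In this paper we place the hull itself inside the torus. We show that
finite generation alone produces an arrangement $A$ of ordinary tori, and
that $T^N\setminus A$ is the union of a copy of $\Omega$ and an open
collar. We also describe the hull up to homeomorphism for a wide class of
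patterns whose cohomology is not finitely generated. When the atomic
surfaces are one-dimensional, this is the classical picture of Denjoy's
minimal sets, whose relation to tiling spaces and shape was studied by
Clark and Hunton \cite{CH}. In higher dimensions one has to open gaps along
a dense family of hyperplanes which cross each other.

Let us fix the notation. We write $E=\R^N=E_\parallel\oplus E_\bot$ and
$x=x_\parallel+x_\bot$, with $\dim E_\parallel=d$ and $\dim E_\bot=n\ge1$.
We put $\Gamma=\Z^N$ and $T^N=E/\Gamma$. The projection $\Gamma_\bot$ of
$\Gamma$ is assumed dense in $E_\bot$. Periods, that is non-zero vectors
of $\Gamma\cap E_\parallel$, are allowed. There are finitely many atomic
surfaces $W_c\subset E_\bot$, and each is a non-empty finite union of
compact convex $n$-dimensional polytopes. The pattern on the cut
$x+E_\parallel$ is recorded by the numbers
\[
\chi_{c,\gamma}(x)={\bf 1}_{W_c}(x_\bot-\gamma_\bot)\in\{0,1\},
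\qquad\gamma\in\Gamma .
\]
Let $\tilde\Omega$ be the closure, in the product topology, of the set of
pairs $(x,\chi(x))$ with $x_\bot\notin\bigcup_c\partial W_c+\Gamma_\bot$.
Then
\begin{equation}\label{hull}
\Omega=\tilde\Omega/\Gamma,\qquad \mu(x,\chi)=x\bmod\Gamma .
\end{equation}
This is the usual description of the hull of a pattern whose points are
labelled by their atomic surfaces \cite{FHK}, and we take it as the
definition. It involves $E_\bot$ only as a model of $E/E_\parallel$, so we
may replace $E_\bot$ by any other complement of $E_\parallel$.

Cohomology is \v Cech cohomology. The direction of an affine subspace $X$
is denoted by $\vec X$. A {\em thickened affine torus} is a set
$T+B\subset T^N$, where $T$ is an affine subtorus and
$B\subset E_\parallel$ is a convex polytope.

\section{Singular hyperplanes and statement of the results}

Call $y$ a {\em facet point} of $W_c$ if $W_c$ agrees near $y$ with a
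half-space whose boundary contains $y$. The boundaries of these
half-spaces are finitely many hyperplanes, and they cover $\partial W_c$.
Their translates by $\Gamma_\bot$ form the countable set $\HH$ of
{\em singular hyperplanes}. A {\em singular subspace} is a non-empty
intersection of singular hyperplanes. A point $x\in E$ is {\em regular} if
$x_\bot$ lies on no singular hyperplane. For an affine subspace
$X\subset E_\bot$ and for $H\in\HH$ put
\[
\Gamma_X=\{\gamma\in\Gamma:\gamma_\bot\in\vec X\},\qquad
\nu_H=\rk(\Gamma/\Gamma_H).
\]
Density of $\Gamma_\bot$ gives $\nu_H\ge2$. The case considered in
\cite{Kal} is $\nu_H=2$.

To keep track of symmetry, fix a group $G$ of affine maps of $E$ which
contains $\Gamma$ as a normal subgroup of finite index, preserves the
direction $E_\parallel$ and permutes the hyperplanes $E_\parallel+H$. One
may take $G=\Gamma$, or the space group of the pattern. We choose $E_\bot$
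and a Euclidean metric, both invariant under the linear parts of $G$, with
$E_\bot$ orthogonal to $E_\parallel$. Let $k_H\in E_\bot$ be a unit normal
to $H$, the same for parallel hyperplanes. Let $\lambda_H$ be the affine
function on $E$ with gradient $k_H$ which vanishes on $E_\parallel+H$.
There are finitely many normals, so finitely many singular hyperplanes
pass through any point. The normals span $E_\bot$ because the $W_c$ are
bounded.

Replace $\chi(x)$ in (\ref{hull}) by the family of signs of the numbers
$\lambda_H(x)$, with $x$ regular. This gives a space
$\Omega'=\tilde\Omega'/\Gamma$, the torus cut along all singular
hyperplanes, which is the space used in the computations of
\cite{FHK,GHK}. Each $\chi_{c,\gamma}$ is a function of finitely many
signs. Hence there is a surjection $\Omega'\to\Omega$, which is
finite-to-one, and one-to-one over regular points. We call the pattern
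{\em saturated} if this map is a homeomorphism. Koivusalo and Walton
\cite{KW} pointed out that the two ways of cutting need not agree.

\begin{lemma}\label{sat}
The pattern is saturated if $(\Gamma_H)_\bot$ is dense in $\vec H$ for all
$H\in\HH$. It is also saturated if it is canonical, that is, if its atomic
surface is the projection of the unit cube.
\end{lemma}

\begin{proof}
It suffices that near each point of each $H$ some finite union of
translates $W_c+\gamma_\bot$ agrees with a half-space bounded by $H$. The
sign of $\lambda_H$ is then locally a function of finitely many
$\chi_{c,\gamma}$, and $\Omega'\to\Omega$ is injective. In the first case
one translate is enough, since a relatively open set of facet points can
be moved over any point of $H$ by $\Gamma_H$. In the second case the
atomic surface is convex and contains a prism over each facet. The facet
contains a parallelepiped which tiles its hyperplane $H$ under a subgroup
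of $\Gamma_H$, and the corresponding translates of the prism fill a slab
on one side of $H$.
\end{proof}

\begin{theorem}\label{homeo}
For every polyhedral pattern, $\Omega'$ is homeomorphic to
\[
T^N\setminus\bigcup_{H\in\HH/\Gamma}U_H ,
\]
where $U_H$ is an open set homeomorphic to $T^{N-\nu_H}\times\R^{\nu_H}$.
Each component of an intersection of these sets is homeomorphic to
$T^k\times\R^{N-k}$, where $k=\rk\Gamma_X$ for the corresponding singular
subspace $X$. The action of $E_\parallel$ on $\Omega'$ extends to a
continuous action on $T^N$ whose only minimal set is $\Omega'$. For a
saturated pattern all this holds for the hull $\Omega$.
\end{theorem}

A {\em frame} is a basis $k_1,\dots,k_n$ of $E_\bot$ made of normals to
singular hyperplanes $H_1,\dots,H_n$. We denote its dual basis by
$e_1,\dots,e_n$. The {\em rank condition} is
\begin{equation}\label{rank}
\nu_{H_1}+\dots+\nu_{H_n}=\rk\Gamma_\bot\qquad\mbox{for every frame.}
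\end{equation}
It is the condition of minimal complexity of \cite{Jul,KW}. Put
$V=\Q\Gamma_\bot$ and $V_i=k_i\cdot V\subset\R$. Then
$\dim_\Q V_i=\nu_{H_i}$ and $V\subset\bigoplus_iV_ie_i$, so (\ref{rank})
is equivalent to
\begin{equation}\label{split}
V=V_1e_1\oplus\dots\oplus V_ne_n\qquad\mbox{for every frame.}
\end{equation}
In that case $\Gamma_\bot\cap\R e_i$ has rank at least two, so it is dense
in $\R e_i$. Every normal belongs to a frame, and Lemma \ref{sat} shows
that the rank condition implies saturation.

\begin{definition}
A compact subset of a manifold $M$ is a {\em core} of $M$ if it is the
intersection of a decreasing sequence of compact sets, each of which is a
strong deformation retract of $M$.
\end{definition}

The inclusion of a core is a pointed shape equivalence \cite{MS}. In
particular it induces isomorphisms of cohomology rings with any
coefficients, and of $K$-theory.

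\begin{theorem}\label{main}
For every polyhedral pattern the following are equivalent.
\begin{itemize}
\item[(a)] The rank condition holds.
\item[(b)] The space $H^d(\Omega;\Q)$ is finite-dimensional.
\item[(c)] The cohomology ring of $\Omega$ is isomorphic to that of the
complement in $T^N$ of a finite union of thickened affine tori.
\item[(d)] There are a finite union $A\subset T^N$ of ordinary affine tori
and an embedding $j:\Omega\to T^N\setminus A$ whose image is a core.
\end{itemize}
If they hold, $A$ may be taken to consist of one torus $T_H$ of
codimension $\nu_H$ for each $H\in\HH/\Gamma$. Moreover, one can arrange
that $j$ is arbitrarily close to $\mu$, that
\[
T^N\setminus(A\cup j(\Omega))\cong\Sigma\times\R
\]
with $\Sigma$ compact, and that $A$, $j$ and the deformation retractions
are $G$-equivariant.
\end{theorem}

The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are clear. The
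substance of the theorem is (a)$\Rightarrow$(d), proved in sections
\ref{arr} and \ref{core}. We claim no novelty for (b)$\Rightarrow$(a), for
which see \cite{FHK,Jul} and \cite[section 2]{GHK}. The Appendix proves it
under our hypotheses.

The ambient dimension cannot be lowered.

\begin{theorem}\label{dim}
Under the rank condition, $\Omega$ has no topological embedding in a
smooth manifold of dimension less than $N$.
\end{theorem}

\section{The hull as a complement of open thickened tori}\label{blow}

To open a gap along $H$, we add a coordinate which measures an
infinitesimal displacement from $H$. We shall also need the construction
inside singular subspaces. So let $X\subset E_\bot$ be any affine subspace
and put $E_X=E_\parallel+X$. Let $Z^X$ be the closure in
$E\times[-\infty,\infty]^{\HH}\times[0,1]$ of the set of triples
\[
(x,s,\epsilon),\qquad x\in E_X,\quad 0<\epsilon\le1,\quad
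s_H=\lambda_H(x)/\epsilon .
\]
Let $Z^X_\epsilon$ be its fibre over $\epsilon$. For $\epsilon>0$ this is a
copy of $E_X$. On $Z_0^X$ we have
\begin{equation}\label{sign}
s_H=\pm\infty\quad\mbox{whenever}\quad\pm\lambda_H(x)>0 .
\end{equation}
The projection $Z^X\to E_X$ is proper. The stabilizer of $E_X$ in $G$ acts
on $Z^X$, permuting the coordinates $s_H$ up to sign. We omit $X$ from the
notation when $X=E_\bot$.

Choose a representative $H^0$ of each $G$-orbit in $\HH$. For $H$ in that
orbit put
\[
w_H(x)=c_0\sum_{g\in G,\ gH^0=H}\exp(-|x-g(0)|).
\]
These functions are positive and $w_{gH}(gx)=w_H(x)$. Their sum converges
locally uniformly and is periodic. We choose $c_0>0$ so that it is at most
$1/2$. Since $|w_H(x)-w_H(x')|$ is bounded by the integral of $w_H$ along
$[x,x']$,
\begin{equation}\label{lip}
\sum_H|w_H(x)-w_H(x')|\le|x-x'|/2 .
\end{equation}
Let $k_H^X$ be the orthogonal projection of $k_H$ to $\vec X$, and define
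\begin{equation}\label{phi}
\Phi^X(x,s,\epsilon)=x+\sum_Hw_H(x)\tanh(s_H)\,k_H^X\ \in E_X .
\end{equation}
The idea of the next lemma is that of Minty's parametrization of the graph
of a monotone operator \cite{Min}.

\begin{lemma}\label{minty}
The map $(\Phi^X,\epsilon):Z^X\to E_X\times[0,1]$ is an equivariant
homeomorphism.
\end{lemma}

\begin{proof}
The map is continuous and equivariant. It is proper because
$|\Phi^X-x|\le1/2$. For $\epsilon>0$ the same bound and Brouwer's theorem
show that $Z_\epsilon^X$ is mapped onto $E_X$. The image is closed, so the
map is surjective.

It remains to prove injectivity. Suppose that $(x,s,\epsilon)$ and
$(x',s',\epsilon)$ have the same image, and put $\tau_H=\tanh s_H$,
$\tau'_H=\tanh s'_H$. We have
$k_H^X\cdot(x-x')=\lambda_H(x)-\lambda_H(x')$ and
\begin{equation}\label{mono}
(\tau_H-\tau'_H)(\lambda_H(x)-\lambda_H(x'))\ge0 .
\end{equation}
For $\epsilon>0$ this holds because $\tanh$ is increasing. For
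$\epsilon=0$, if $\lambda_H(x)>\lambda_H(x')$, then (\ref{sign}) gives
$\tau_H=1$ or $\tau'_H=-1$. Now write the equality of the images as
\[
\fl x-x'+\sum_Hw_H(x)(\tau_H-\tau'_H)k_H^X
+\sum_H(w_H(x)-w_H(x'))\tau'_Hk_H^X=0
\]
and take the scalar product with $x-x'$. By (\ref{lip}) and (\ref{mono})
we get $0\ge|x-x'|^2/2$. So $x=x'$, which settles the case $\epsilon>0$.

For $\epsilon=0$ we are left, by (\ref{sign}), with the finite sum
\begin{equation}\label{fin}
\sum_{H\ni x_\bot}w_H(x)(\tau_H-\tau'_H)k_H^X=0 .
\end{equation}
Let the two points be limits of points of $Z^X$ with parameters
$(x_l,\epsilon_l)$ and $(x'_l,\epsilon'_l)$, where
$\epsilon_l,\epsilon'_l>0$. Put
$v_l=(x_l-x)/\epsilon_l-(x'_l-x)/\epsilon'_l$. For $H\ni x_\bot$,
\[
k_H^X\cdot v_l=\lambda_H(x_l)/\epsilon_l-\lambda_H(x'_l)/\epsilon'_l .
\]
If $\tau_H\ne\tau'_H$, this number has the sign of $\tau_H-\tau'_H$ for
large $l$. The scalar product of the left side of (\ref{fin}) with $v_l$
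is therefore positive for large $l$, unless $s=s'$.
\end{proof}

We write $\Phi_\epsilon:Z_\epsilon\to E$ for the restriction of $\Phi$.

\begin{proof}[Proof of Theorem \ref{homeo}]
By Lemma \ref{minty}, $\Phi_0$ identifies $Z_0/\Gamma$ with $T^N$. Reading
signs as $\pm\infty$, we have
\begin{equation}\label{inf}
\tilde\Omega'=\{(x,s)\in Z_0:\ s_H\mbox{ is infinite for all }H\}.
\end{equation}
Indeed, the right side is closed and contains the unique point of $Z_0$
over each regular $x$. Conversely, a point of the right side is a limit of
points with parameters $(x_l,\epsilon_l)$, where the $x_l$ may be taken
regular. The sign of $\lambda_H(x_l)$ is then eventually that of $s_H$.

The complement of (\ref{inf}) is thus the union of the open sets
$\tilde U_H=\{|s_H|<\infty\}$ of $Z_0$. Consider
$\tilde U=\tilde U_{H_1}\cap\dots\cap\tilde U_{H_q}$ and
$X=H_1\cap\dots\cap H_q$. By (\ref{sign}), $x_\bot\in X$ on $\tilde U$. So
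$\tilde U$ is empty if $X$ is. Otherwise let $X^\bot$ be the orthogonal
complement of $\vec X$ in $E_\bot$. We claim that
\[
Z_0^X\times X^\bot\to\tilde U,\qquad
((x,s),v)\mapsto(x,(s_H+k_H\cdot v)_H)
\]
is a homeomorphism. Its values lie in $Z_0$, as one sees by replacing an
approximating sequence $x_l$ by $x_l+\epsilon_lv$. The coordinates
$s_{H_i}$ vanish on $Z^X_0$, so the values lie in $\tilde U$ and $v$ is a
linear function of their coordinates $s_{H_i}$. This gives a continuous
inverse on the image. For surjectivity, write a sequence approximating a
point of $\tilde U$ as $x_l+\epsilon_lv_l$, with $x_l\in E_X$ and
$v_l\in X^\bot$. The numbers $k_{H_i}\cdot v_l$ have finite limits, so
$v_l$ converges. The points with parameters $(x_l,\epsilon_l)$ then
converge to a point of $Z_0^X$, and the claim follows.

By Lemma \ref{minty}, $\tilde U$ is therefore $\Gamma_X$-equivariantly
homeomorphic to $E_X\times X^\bot\cong E$. It is disjoint from its
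translates by $\Gamma\setminus\Gamma_X$. Its image in $Z_0/\Gamma$ is thus
an open set homeomorphic to $E/\Gamma_X\cong T^k\times\R^{N-k}$, with
$k=\rk\Gamma_X$. For $q=1$ these images are the sets $U_H$. As the $H_i$
range over $q$ given orbits, the non-empty sets $\tilde U$ are open,
connected and disjoint, so their images are the components of the
intersection.

Finally, $v\in E_\parallel$ acts on $Z_0$ by $(x,s)\mapsto(x+v,s)$. A
non-empty closed invariant subset of $Z_0/\Gamma$ projects onto $T^N$,
since $E_\parallel$ is dense there. It contains the points over all
regular $x$, and hence all of $\Omega'$.
\end{proof}

\section{The arrangement of ordinary tori}\label{arr}

In sections \ref{arr}--\ref{least} we assume the rank condition. Each $H$
should be lifted to a translate of $\R\Gamma_H$ lying in $E_\parallel+H$.
There are many such lifts, and the problem is to make them meet whenever
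the hyperplanes do. Lifts of this kind are assumed in \cite{GHK}. We show
that they exist wherever the facets are placed.

\begin{lemma}\label{lift}
For a suitable invariant complement $E_\bot$ there are affine subspaces
$D_H\subset E_\parallel$ such that the spaces $L_H=D_H+H$ have the
following properties.
\begin{enumerate}
\item Each $L_H$ is a translate of $\R\Gamma_H$.
\item $L_{gH}=gL_H$ for $g\in G$.
\item If some singular hyperplanes have a common point, so do their lifts
$L_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the $\Q$-algebra of endomorphisms of $E_\bot$
generated by the projections $y\mapsto(k_i\cdot y)e_i$ of all frames. By
(\ref{split}) it preserves $V$, so it is finite-dimensional. We first show
that it is semisimple.

Let $P\subset E_\bot$ be an $\mathcal R$-invariant real subspace, and let
$I$ be the set of normals which are not orthogonal to $P$. For each frame,
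$P$ is spanned by the $e_i$ with $k_i\in I$. Thus every frame has exactly
$\dim P$ elements in $I$. Since independent normals extend to a frame, the
span of $I$ has dimension $\dim P$. Its orthogonal complement $P'$ is
then, for each frame, the span of the $e_i$ with $k_i\notin I$. So $P'$ is
an invariant complement of $P$. Apply this to $P=JE_\bot$, where $J$ is
the radical of $\mathcal R$. Then $JP'\subset P\cap P'=0$, whence $P=JP$.
As $J$ is nilpotent, $P=0$ and $J=0$. Hence $\mathcal R$ is semisimple,
and so is $\mathcal R\otimes_\Q\R$.

The natural map $V\otimes_\Q\R\to E_\bot$ is a surjection of
$\mathcal R\otimes\R$-modules. It therefore has an
$\mathcal R\otimes\R$-linear section. It also has an $\mathcal R$-linear
section which extends $v\mapsto v\otimes1$, because the submodule $V$ has
a complement in $E_\bot$. The second section is in general only
$\Q$-linear. Each $\vec H$ is the kernel of an element of $\mathcal R$, so
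both sections map $\vec H$ into $(V\cap\vec H)\otimes\R$.

Choose a linear section of $\Q\Gamma\to V$ and extend it to a map
$V\otimes\R\to E$. Composing with the two sections above gives sections
$\psi_0,\psi_1:E_\bot\to E$ of the projection, with
$\psi_i(\vec H)\subset\R\Gamma_H$. The first is $\R$-linear. The second is
$\Q$-linear and satisfies
\[
\psi_1(\gamma_\bot)-\gamma\in\Q(\Gamma\cap E_\parallel)\subset\R\Gamma_H
\qquad(\gamma\in\Gamma).
\]
Put $L_H=\psi_1(H)+\R\Gamma_H$. This is a single coset of $\R\Gamma_H$
inside $E_\parallel+H$, and (ii) holds for $g\in\Gamma$. Property (iii)
holds because $y\in H$ implies $\psi_1(y)\in L_H$.

The families of cosets with these properties form a convex set on which
the finite group $G/\Gamma$ acts affinely. Averaging gives (ii) for all of
$G$. In the same way we average $\psi_0$ among the linear sections which
map every $\vec H$ into $\R\Gamma_H$. Now take $\psi_0(E_\bot)$ as the new
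$E_\bot$. Then $\vec H\subset\R\Gamma_H\subset E_\parallel+\vec H$, so
$L_H$ has the form $D_H+H$.
\end{proof}

From now on we use this complement and a corresponding invariant metric,
also in the construction of section \ref{blow}. The image of $L_H$ in
$T^N$ is an affine torus $T_H$ of codimension $\nu_H$, and we put
$A=\bigcup T_H$. The family $(L_H)$ is locally finite, since there are
finitely many orbits and $\Gamma/\Gamma_H$ is a lattice in
$E/\R\Gamma_H$. Put $r_H(x)=\dist(x_\parallel,D_H)$. Property (iii) allows
us to dilate the torus away from all the $T_H$ at once.

\begin{lemma}\label{field}
For every $R>0$ there are $\delta>0$ and a smooth $G$-invariant vector
field $\xi$ on $E$ such that, for all $H$,
\[
x-\xi(x)\in L_H\quad\mbox{on}\quad
N_H(\delta)=\{x:r_H(x)\le R,\ |\lambda_H(x)|\le\delta\}.
\]
\end{lemma}

\begin{proof}
The family $(N_H(1))$ is locally finite. Hence each $x^0\in E$ has a
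neighbourhood $O$ which, for small $\delta$, meets $N_H(\delta)$ only if
$x^0_\bot\in H$. By (iii) the corresponding $L_H$ have a common point
$p_O$. If there are none, we choose $p_O$ arbitrarily. Cover $E$ by the
$\Gamma$-translates of finitely many bounded neighbourhoods of this kind,
with a common $\delta$ and with $p_{O+\gamma}=p_O+\gamma$. Let $(\phi_O)$
be a subordinate equivariant smooth partition of unity. The field
$x-\sum\phi_O(x)p_O$ is periodic and has the required property. The
property is preserved by averaging over $G/\Gamma$.
\end{proof}

As long as an orbit stays in $N_H(\delta)$, the flow $\varphi_t$ of $\xi$
multiplies the displacement from $L_H$, taken in $E/\vec L_H$, by
$\exp(t)$. This already answers the question of thinning down, up to
homotopy.

\begin{corollary}
Let $Y\supset A$ be a finite union of thickened tori $T_H+B$ with
$0\in B$. Then the inclusions $A\subset Y$ and
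$T^N\setminus Y\subset T^N\setminus A$ are homotopy equivalences.
\end{corollary}

\begin{proof}
Take $R$ larger than the norms of all points of the sets $B$. The flow
preserves $A$. For $t\ge0$, $\varphi_{-t}$ maps $T_H+B$ into
$T_H+\exp(-t)B$. It thus deforms the polyhedron $Y$, within itself, into a
regular neighbourhood of $A$, which proves the first assertion. It also
follows that $\varphi_t$ maps $T^N\setminus Y$ into itself, and for large
$t$ moves any given compact subset of $T^N\setminus A$ into
$T^N\setminus Y$. So the relative homotopy groups vanish, and Whitehead's
theorem applies.
\end{proof}

The obstacles $Y_r$ of \cite{Kal} are of this form for large $r$. Each of
their pieces is a translate of some $T_H$ along $E_\parallel$, thickened
in the one remaining direction of $E_\parallel$, and it eventually
contains $T_H$.

\section{Shape equivalence of the hull and $T^N\setminus A$}\label{core}

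We now prove (a)$\Rightarrow$(d) and the additional assertions of Theorem
\ref{main}. The pattern is saturated, so (\ref{inf}) places $\tilde\Omega$
in $Z_0$, while the spaces $L_H$ lie in $Z_\epsilon=E$. We compare the two
fibres by means of one function on $Z$:
\[
\rho=\inf_H\rho_H,\qquad
\rho_H(x,s,\epsilon)=\max(r_H(x),|s_H|)\in[0,\infty].
\]
Since $|s_H|\ge|\lambda_H(x)|$ on $Z$, we have
$\rho_H\ge\dist(x,L_H)/\sqrt2$. By local finiteness the infimum is
attained and $\rho$ is continuous. It is $G$-invariant. On $Z_0$ it is
infinite exactly on $\tilde\Omega$. On $Z_\epsilon$ with $\epsilon>0$ it
vanishes exactly on $\bigcup L_H$.

\begin{lemma}\label{flow}
Let $R>0$. For all sufficiently small $\epsilon\ge0$ there is a
$G$-equivariant flow $\theta_t$ on $Z_\epsilon$ such that
$\rho(\theta_tz)=\exp(t)\rho(z)$ whenever $\rho(z)<R$ and
$\exp(t)\rho(z)<R$.
\end{lemma}

\begin{proof}
Take $\xi$ and $\delta$ from Lemma \ref{field}, and let
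$\epsilon\le\delta/R$. For $\epsilon>0$ put $\theta_t=\varphi_t$. For
$\epsilon=0$ put
\[
\theta_t(x,s)=(\varphi^\parallel_t(x),\exp(t)s),
\]
where $\varphi^\parallel_t$ is the flow of $\xi_\parallel$. This preserves
$Z_0$, which is invariant under changes of $x_\parallel$ and under
positive rescaling of $s$.

In both cases the open set $\{\rho_H<R\}$ of $Z_\epsilon$ lies over
$N_H(\delta)$. On it the flow multiplies both $r_H$ and $s_H$ by
$\exp(t)$. So the assertion holds with $\rho_H$ in place of $\rho$.
Choosing $H$ with $\rho_H(z)=\rho(z)$ gives
$\rho(\theta_tz)\le\exp(t)\rho(z)$. The same inequality for the point
$\theta_tz$ and the time $-t$ gives equality.
\end{proof}

The flow makes $\{0<\rho<R\}$ the product of a level set and an interval,
with $\rho$ as the second coordinate. On $Z_0$ the number $R$ is
arbitrary. Joining such product structures over the intervals $[l,l+1]$,
we obtain one on $\{1\le\rho<\infty\}\subset Z_0$.

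For $\epsilon>0$ consider the equivariant homeomorphism
\[
h=\Phi_\epsilon^{-1}\Phi_0:\ Z_0/\Gamma\to Z_\epsilon/\Gamma=T^N ,
\]
and let $j$ be its restriction to $\Omega$. By Lemma \ref{minty} and
uniform continuity on $T^N\times[0,1]$, $j$ tends to $\mu$ as
$\epsilon\to0$. Define two functions on $T^N$ by
$\alpha=\rho|_{Z_\epsilon/\Gamma}$ and $\beta=\rho\circ h^{-1}$. Then
\[
A=\{\alpha=0\},\qquad U:=T^N\setminus j(\Omega)=\{\beta<\infty\}.
\]
Fix $\epsilon$ so small that Lemma \ref{flow} applies with $R=7$ and,
again by uniform continuity,
\[
|\min(\alpha,7)-\min(\beta,7)|<1 .
\]
Put $C_t=\{\alpha\le t\}$ and $C=\{\alpha<5\}$. We obtain
\begin{equation}\label{nest}
C_1\subset\{\beta\le2\},\qquad\{\beta\le3\}\subset C_4,\qquad C\subset U .
\end{equation}
In particular $j(\Omega)$ misses $A$. Also
$C\setminus A\cong\Sigma\times(0,5)$, where $\Sigma=\{\alpha=1\}$.

We next construct a homeomorphism $f:C\to U$ which is the identity on
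$C_1$. The method is the one used for monotone unions of cells and for
open cone neighbourhoods \cite{Bro,Kwu}. Choose $1=t_0<t_1<\dots$ tending
to $5$. Starting from the identity $f_0$, we define homeomorphisms $f_l$
of $U$ with
\begin{equation}\label{step}
f_{l+1}=f_l\ \mbox{ on }C_{t_l},\qquad
f_{l+1}(C_{t_{l+1}})\supset\{\beta\le l\}.
\end{equation}
By reparametrizing the coordinate $\alpha$, choose a homeomorphism
$\kappa$ of $U$, with compact support in $C\setminus A$, such that
$\kappa(C_{t_l})=C_1$ and $\kappa(C_{t_{l+1}})=C_4$. By reparametrizing
$\beta$, choose a homeomorphism $\kappa'$ of $U$ which is the identity on
$\{\beta\le2\}$ and stretches $\{\beta\le3\}$ over the compact set
$\kappa f_l^{-1}(\{\beta\le l\})$. By (\ref{nest}), the map
\[
f_{l+1}=f_l\,\kappa^{-1}\kappa'\kappa
\]
satisfies (\ref{step}). The map $f$ which equals $f_l$ on $C_{t_l}$ is a
bijection $C\to U$ and a local homeomorphism, as required.

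It follows that $U\setminus A\cong\Sigma\times(0,5)$. The compact sets
\[
K_l=T^N\setminus f(\{\alpha<t_l\})
\]
decrease to $j(\Omega)$. The space $T^N\setminus A$ is the union of its
closed subsets $K_l$ and $f(\Sigma\times(0,t_l])$, which meet in
$f(\Sigma\times\{t_l\})$. Sliding along the intervals is a strong
deformation retraction onto $K_l$. Thus $j(\Omega)$ is a core. All the
maps used commute with $G$. This proves (d) and the additional assertions
of Theorem \ref{main}. \qed

\section{The dimension of the ambient manifold}\label{least}

We use the following form of the Borsuk--Ulam theorem, due to Conner and
Floyd \cite[section 33]{CF} (see also the introduction of \cite{Nak}).
{\em A continuous map from $S^k$ to a smooth manifold of dimension at most
$k$, which is zero on $H_k(\,\cdot\,;\Z/2)$, identifies a pair of
antipodal points.} We shall apply it to the boundary of an $N$-ball mapped
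very close to the hull.

\begin{proof}[Proof of Theorem \ref{dim}]
Take singular hyperplanes $H_1,\dots,H_n$ whose normals form a frame. Let
$\HH_0$ be the finite set of singular hyperplanes through their common
point. By Lemma \ref{lift} there is $x^0\in\bigcap_{H\in\HH_0}L_H$.

By (\ref{split}), for each $i$ there are $\gamma,\gamma'\in\Gamma$ whose
projections lie in $\R e_i$ and are independent over $\Q$. The plane
$\R\gamma+\R\gamma'$ contains a non-zero vector $u_i\in E_\parallel$. If
$k_H\cdot e_i=0$, this plane lies in $\R\Gamma_H$. Otherwise
$(\Z\gamma+\Z\gamma')\cap\Gamma_H=0$, and the two rational subspaces meet
only in $0$. Hence
\begin{equation}\label{ui}
u_i\in\vec D_H\quad\Longleftrightarrow\quad k_H\cdot e_i=0 .
\end{equation}
For small $\eta>0$ put
\[
B=\Big\{y=\sum_iy_ie_i:\ |y_i|\le\eta^i\Big\},\qquad
u(y)=\sum_i(\eta^i-|y_i|)\,u_i .
\]
Let $H\in\HH_0$, and let $i$ be the least index with $k_H\cdot e_i\ne0$.
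If $y\in B$ and $k_H\cdot y=0$, then $y_i=O(\eta^{i+1})$. By (\ref{ui}),
$u(y)$ is then congruent to $\eta^iu_i+O(\eta^{i+1})$ modulo $\vec D_H$,
and so does not lie in $\vec D_H$ when $\eta$ is small. Fix such an
$\eta$. By compactness there is $c_1>0$ with
\begin{equation}\label{far}
\max(\dist(u(y),\vec D_H),|k_H\cdot y|)\ge c_1
\qquad(y\in B,\ H\in\HH_0).
\end{equation}

Let $B'\subset E_\parallel$ be a closed ball about $0$ with
$2B'\cap\Gamma=\{0\}$. For $t>0$ define a continuous map
$z_t:B'\times B\to Z_0$ by $z_t(v,y)=(x,s)$, where
\[
x=x^0+v+t\,u(y),\qquad s_H=t\,k_H\cdot y\quad(H\in\HH_0),
\]
and the other $s_H$ are given by (\ref{sign}). This point lies in $Z_0$,
being the limit of the points of $Z_\epsilon$ over $x+\epsilon ty$. By
(\ref{far}), $\rho\circ z_t\to\infty$ uniformly as $t\to\infty$. So the
image of $z_t$ in $Z_0/\Gamma$ eventually lies in any neighbourhood of
$\Omega$.

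Suppose that $\iota:\Omega\to M$ is an embedding with $\dim M<N$. Since
$M$ is an absolute neighbourhood retract, $\iota$ extends continuously to
a neighbourhood of $\Omega$ in $Z_0/\Gamma$. For large $t$ the map
$\iota z_t$ is defined on the $N$-ball $B'\times B$, so its restriction to
the boundary is null-homotopic. The theorem of Conner and Floyd gives a
boundary point $(v_t,y_t)$ with
\[
\iota z_t(v_t,y_t)=\iota z_t(-v_t,-y_t).
\]
Along a sequence $t\to\infty$, we may assume that $v_t\to v$ and that the
two points $z_t(\pm v_t,\pm y_t)$ converge in $Z_0/\Gamma$ to points
$\omega_\pm$ of $\Omega$. As $\iota$ is injective on $\Omega$, we have
$\omega_+=\omega_-$. The function $u$ is even, so
$\mu(\omega_+)-\mu(\omega_-)=2v$, and $v=0$.

Consequently $y_t\in\partial B$ for large $t$. We may assume that its
$i$-th coordinate is constantly $\eta^i$, or constantly $-\eta^i$, for
some $i$. By (\ref{ui}), $x^0+t\,u(y_t)\in L_{H_i}$. The group
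$\Gamma_{H_i}$ acts cocompactly on $L_{H_i}$ and does not change
$s_{H_i}$. Translate both points $z_t(\pm v_t,\pm y_t)$ by the same
element of this group so that they stay bounded, and pass to a subsequence
which converges in $Z_0$. The limits are lifts of $\omega_\pm$ with the
same coordinate $x$, and with opposite infinite values of $s_{H_i}$. Since
$\Gamma$ acts freely on $E$, this means $\omega_+\ne\omega_-$, a
contradiction.
\end{proof}

\section{Two-dimensional, icosahedral and other patterns}

The Penrose, Ammann--Beenker and dodecagonal patterns of \cite{Kal} have
$N=4$, $n=2$ and $\nu_H=2$, so the rank condition holds. The Penrose hull,
for instance, is a core of the complement of five $2$-tori in $T^4$. For
the Ammann--Kramer tiling $N=6$, $n=3$ and $\nu_H=2$. Its hull is a core
of the complement of fifteen $4$-tori in $T^6$, compatibly with the
icosahedral symmetry. Although it is three-dimensional, it embeds in no
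smooth $5$-manifold.

Tori of every codimension $\nu\ge2$ occur. Let $\Lambda\subset\R$ be a
free abelian group of rank $\nu$ containing $1$. Put $\Gamma=\Lambda^n$
and $E=\Gamma\otimes\R$, and let $E_\parallel$ be the kernel of the
natural map $E\to\R^n$. As atomic surfaces take the $n!$ simplices into
which the hyperplanes $y_i=y_l$ divide the unit cube. All $\nu_H$ equal
$\nu$, so the rank condition holds. For $G=\Gamma$, Lemma \ref{lift} gives
the tori $x_i=0$ and $x_i=x_l$ in $(T^\nu)^n$. The hull is therefore a
core of the space of ordered configurations of $n$ points in a punctured
$\nu$-torus.

We finally show that matching rules cannot replace the rank condition. Let
$m$ be the positive root of $x^2-qx-1$, with $q$ a positive integer.
Labb\'e \cite{Lab} constructed a finite set of Wang tiles whose tilings
are exactly the limits of codings, by a polygonal partition of $T^2$, of
the $\Z^2$-action $y\mapsto y+ml$, $l\in\Z^2$. A tiling determines its
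point of $T^2$ continuously, and the edges of the partition have
directions defined over $\Q(m)$.

Superpose the tile sets for $m_1=(1+\sqrt5)/2$ and $m_2=1+\sqrt2$. The
result is again a finite set of Wang tiles, and its tilings are the limits
of codings of the product action on $T^4$ by the product partition. Label
each tile by a large patch around it, so that the atoms of the partition
become small, and lift the atoms to $\R^4$. The space of all tilings is
then the hull (\ref{hull}) for these atomic surfaces and
\[
E=\R^6,\qquad E_\parallel=\{(u,m_1u,m_2u):u\in\R^2\}.
\]
The group $\Gamma_\bot$ is dense because $1,m_1,m_2$ are independent over
$\Q$. Each facet comes from an edge in one factor, so $\nu_H=2$ for all
$H$. This is thus a polyhedral pattern with perfect matching rules, whose
facets give tori of codimension two. But the two sides of (\ref{rank}) are
$8$ and $6$. By Theorem \ref{main}, $H^2(\Omega;\Q)$ has infinite
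dimension, and no finite arrangement describes it.

The statement of \cite{Kal} therefore needs the rank condition, which all
its examples satisfy. The step that fails without it is the assertion, in
the appendix of that paper, that the faces met by a singular cut determine
its intersection with the obstacle up to translation.

\section{Summary and discussion}

We have shown that a polyhedral hull can be described by a finite
arrangement of tori in every case where its cohomology permits it. The
tori are ordinary ones, the isomorphism of cohomology rings is induced by
an inclusion, and the dimension of the ambient torus is optimal. Since $j$
can be taken homotopic to $\mu$, the isomorphism is one of algebras over
$H^*(T^N)$, and it commutes with the space group.

The homotopy groups of $T^N\setminus A$ were proposed in \cite{Kal} as a
classification of matching faults. By Theorem \ref{main} they are the
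shape groups of $\Omega$. They thus depend only on the hull, and not on
the atomic surfaces or the lifts used to construct $A$.

Our embeddings are topological, and we make no claim of smoothness. For a
pattern which is not saturated, Theorem \ref{homeo} concerns the
finite-to-one extension $\Omega'$. Such a pattern always has infinitely
generated cohomology, so it admits no finite arrangement of affine tori.
We do not know whether its hull always embeds in $T^N$.

\section{Appendix}

We prove (b)$\Rightarrow$(a) in Theorem \ref{main}, using invariants of
the kind introduced by Hadwiger \cite{Had} for equidecomposability under
translations.

Write $\tilde\Omega=E_\parallel\times F$, where $F$ consists of the pairs
$(y,\chi)$ with $y\in E_\bot$. If $y\ne y'$, density gives $\gamma$ such
that $y-\gamma_\bot$ is interior to $W_c$ and
$y'-\gamma_\bot\notin W_c$. Thus $\chi$ determines $y$. The sets
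$\{\chi_{c,\gamma}=1\}$ are compact and open, and they cover $F$. Hence
$F$ is totally disconnected, and every locally constant function
$F\to\Q$ with compact support depends on finitely many $\chi_{c,\gamma}$.
Let $\mathcal C$ be the space of these functions. Each can be viewed as a
function on $E_\bot$ with bounded support, constant on the chambers of a
finite hyperplane arrangement. The compactly supported cohomology of
$E_\parallel\times F$ is $\mathcal C$, concentrated in degree $d$. This
gives the standard identification of $H^d(\Omega;\Q)$ with the
coinvariants $\mathcal C_\Gamma$ \cite{FHK}. Assuming that (\ref{split})
fails for some frame, we construct a $\Gamma$-invariant linear map on
$\mathcal C$ of infinite rank.

Order the frame so that $V_ie_i\not\subset V$ exactly for $i\le q$, where
$q\ge1$. Use the coordinates $y_i=k_i\cdot y$ and write
$y=(y',y'')\in\R^q\times\R^{n-q}$. Consider the torsion-free group
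\[
Q=E_\bot\Big/\Big(V+\sum_{l>q}\R e_l\Big).
\]
For $i\le q$ the image of $V_ie_i$ in $Q$ is non-zero. Indeed, if
$ae_i+\sum_{l>q}a_le_l\in V$, then $a_l\in V_l$, so $a_le_l\in V$ and
$ae_i\in V$.

For a function $g$ on $\R^q$ which is constant on the chambers of a finite
arrangement, put
\[
\Delta g(y')=\lim_{t\to0+}\sum_{\sigma\in\{\pm1\}^q}\sigma_1\cdots\sigma_q\,
g(y'+\sigma_1te_1+\dots+\sigma_qt^qe_q).
\]
This vanishes unless $y'$ is a vertex of the arrangement. For otherwise
all hyperplanes through $y'$ contain a common direction $v$. Let $l$ be
the last index with $v_l\ne0$. No linear form vanishing on $v$ has its
first non-zero coefficient in position $l$. So changing $\sigma_l$ does
not change the chamber, and the terms cancel in pairs.

For $g\in\mathcal C$ define an element of the group ring $\R[Q]$ by
\[
\mathcal I(g)=\sum_{y'\in\R^q}
\Big(\int\Delta(g(\cdot,y''))(y')\,{\rm d}y''\Big)\,[y'] ,
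\]
with no integral if $q=n$. The vertices of the slices are among the values
of finitely many affine functions of $y''$. Only the constant ones can
contribute to an integral, so the sum is finite. The map $\mathcal I$ is
linear and $\Gamma$-invariant. On the indicator function of a box
$\prod[a_i,b_i]$ it takes the value
\begin{equation}\label{box}
\prod_{i>q}(b_i-a_i)\prod_{i\le q}([a_ie_i]-[b_ie_i]).
\end{equation}

It remains to find enough boxes in $\mathcal C$. For each $i$ choose a
facet point $p_i$ with normal $k_i$. Let $O$ be an open coordinate cube
about $0$, so small that the corresponding atomic surface agrees with a
half-space on $p_i+3O$. Let $S_i$ be the set of $i$-th coordinates of the
points of $(p_i+\Gamma_\bot)\cap O$. For $a\in S_i$, one of the
half-spaces bounded by $y_i=a$ agrees on $2O$ with a translate of an
atomic surface. Hence the indicator function of any box with $a_i<b_i$ in
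$S_i$ belongs to $\mathcal C$.

For $i\le q$ the homomorphism $\Gamma_\bot\to Q$, $y\mapsto y_ie_i$, is
non-zero. A dense subgroup of $E_\bot$ is generated by its elements in any
neighbourhood of $0$, so this homomorphism is non-zero on arbitrarily
short vectors. The image of $S_ie_i$ in $Q$ thus contains arbitrarily long
arithmetic progressions with non-zero step, and is infinite. Fix $a_i,b_i$
for $i>1$ so that their factors in (\ref{box}) are non-zero, and let
$a_1,b_1$ vary. Since $\R[Q]$ has no zero divisors, the elements
(\ref{box}) span a space of infinite dimension. \qed

\end{document}
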